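# The history problem for $(\partial_t+A)^s$: representation without stability, and sharp solvability criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willems proved a representation formula for $L^p$-solutions of $(\partial_t+A)^su=0$ with prescribed past, assuming exponential stability and a relation between $s$ and $p$. He left existence open. We remove both assumptions, allow arbitrary evolution families, and classify all locally integrable solutions. We then give necessary and sufficient conditions for solvability in $L^p$. As an application we prove a Widder-type theorem for the fully fractional heat equation.

## 1. Introduction

Throughout, $X$ is a complex Banach space and
$$s=m+\alpha,\qquad m\in\mathbb N_0,\quad 0<\alpha<1 .$$
Integer orders give local problems and are not considered. We write $1_\pm$ for the indicators of the open half-lines $\mathbb R_\pm$. As in [W], a *semigroup* $S$ is locally bounded and strongly measurable, and its generator $-A$ need not be densely defined. For the elementary properties of such semigroups see [HNVW, Appendix K]. We study
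$$(\partial_t+A)^su=0\ \text{ on }\mathbb R_+,\qquad u=g\ \text{ on }\mathbb R_- .\tag{1}$$

Let $k_\beta=t_+^{\beta-1}/\Gamma(\beta)$ for $\beta>0$, and extend this family of distributions to all real $\beta$ by $k_{\beta-1}=k_\beta'$. Then $k_\beta*k_\gamma=k_{\beta+\gamma}$, $k_{-j}=\delta^{(j)}$, and $k_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ on $\mathbb R_+$. Put
$$P_\beta(t,\rho)=\frac{\sin\pi\beta}{\pi}\,\frac{t^\beta}{\rho^\beta(t+\rho)},\qquad t,\rho>0 .$$

### Previous results

Suppose $S$ is exponentially stable, and let $J=\mathbb R$ or $\mathbb R_-$. On $L^p(J;X)$ let $L=\partial_t+A$, with domain $E_p(J)=W^{1,p}(J;X)\cap L^p(J;D(A))$, and set
$$\mathfrak I^\beta f(t)=\int_0^\infty k_\beta(\sigma)S(\sigma)f(t-\sigma)\,d\sigma,\qquad \mathfrak D^s=L^{m+1}\mathfrak I^{1-\alpha}.$$
An *$L^p$-solution* is a function $u\in D(\mathfrak D^s)$ on $\mathbb R$ satisfying (1). The best general result I know is the following.

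**Theorem (Willems [W, Theorem 4.5]).** *Let $S$ be exponentially stable. Let $1<p<\infty$ and $s>1/p$, or let $p=1$ and $s>1$. Then every $L^p$-solution satisfies, for $t>0$,*
$$u(t)=\int_0^\infty P_\alpha(t,\rho)S(t+\rho)g(-\rho)\,d\rho+\sum_{j=1}^m k_{\alpha+j}(t)S(t)\,\mathfrak D^{\alpha+j-1}g(0).\tag{2}$$

For bounded semigroups, [W] takes (2) as the definition of a *mild solution*. It does not show that mild solutions solve the equation, and it leaves the existence of $L^p$-solutions open.

More is known for particular operators.

- For $A=0$, Bucur [B] and Carbotti, Dipierro and Valdinoci [CDV] solve the Caputo problem with a regular prescribed past.
- For $A=-\Delta$ and $s<1$, Ferreira and de Pablo [FP], building on Stinga and Torrea [ST], treat bounded solutions with Hölder histories whose fractional derivative decays at $-\infty$.
- For $A=-i\Delta$ and $s<1$, Garofalo and Staffilani [GS] give an explicit linear formula and prove well-posedness in a Hilbert space of histories.

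The papers [FP, GS] mainly concern nonlinear equations, which we do not address. Local regularity for non-autonomous fractional parabolic operators is studied in [LN].

### What is new

1. Theorem 1 gives existence, uniqueness, a formula, and a classification of all solutions, for every evolution family. It needs no stability or global boundedness, and it holds under the optimal tail condition. Corollary 2 gives (2) for all bounded semigroups and all $s,p$, together with a converse.
2. Theorem 3 settles existence in $L^p$. For $1<p<\infty$, Willems's $L^p$-solutions exist for all data in $D(\mathfrak D^s)$ if and only if $S$ is analytic. For bounded semigroups, global weak solvability holds if and only if $s<1-1/p$ or $S$ is exponentially stable.
3. Theorem 4 describes all nonnegative solutions of $(\partial_t-\Delta)^su=0$ in a strip, for $s<1$. It also shows that Tychonoff's non-uniqueness has no fractional analogue.

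## 2. Main results

Fix $0<b\le\infty$. An *evolution family* consists of operators $U(t,r)\in\mathscr L(X)$, $r<t<b$, such that:

- **(U1)** $U(T,t)U(t,r)=U(T,r)$.
- **(U2)** $U$ is strongly continuous on $\{r<t\}$, and bounded when $r,t$ range in a compact subset of $(-\infty,b)$.
- **(U3)** If $U(T,t)x=0$ for all $T\in(t,b)$, then $x=0$.

Every semigroup gives an example, $U(t,r)=S(t-r)$. A *trajectory* is a function $y:(0,b)\to X$ with $y(T)=U(T,t)y(t)$ for $0<t<T<b$.

For $\varphi\in C_c^\infty(\mathbb R)$ let $\partial_*^s\varphi(r)=\langle k_{-s},\varphi(r+\cdot)\rangle$. This smooth function vanishes to the right of $\operatorname{supp}\varphi$. To the left it equals $\int k_{-s}(t-r)\varphi(t)\,dt$. Let
$$\mathcal L_s=L^1\big(\mathbb R,(1+|r|)^{-1-s}dr;X\big),$$
where functions on subintervals are extended by zero. If $1_{(-\infty,T)}v\in\mathcal L_s$, define the distribution $\partial^sv$ on $(-\infty,T)$ by
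$$\langle\partial^sv,\varphi\rangle=\int v\,\partial^s_*\varphi .$$
If $v$ vanishes near $-\infty$, then $\partial^sv=k_{-s}*v=\partial^{m+1}(k_{1-\alpha}*v)$. The weight is optimal for absolute convergence, because $\partial_*^s\varphi(r)\sim k_{-s}(|r|)\int\varphi$ as $r\to-\infty$ when $\int\varphi\ne0$.

Our method is to transport functions to a fixed later time:
$$u^T(r)=U(T,r)u(r),\qquad r<T .$$

**Definition.** Let $-\infty\le a<c\le b$, $u\in L^1_{\rm loc}((-\infty,c);X)$ and $f\in L^1_{\rm loc}((a,c);X)$. We write $\mathbb D^su=f$ on $(a,c)$ if, for every $T\in(a,c)$,
$$u^T\in\mathcal L_s\quad\text{and}\quad\partial^su^T=f^T\ \text{ on }(a,T).$$

Proposition 6 shows that $\mathbb D^s$ extends $\mathfrak D^s$, and that on $L^p$ it is the usual fractional power of the parabolic operator.

A *history* is a function $g\in L^1_{\rm loc}((-\infty,0];X)$ such that
$$G:=U(0,\cdot)g\in\mathcal L_s .$$
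Given $f\in L^1_{\rm loc}([0,b);X)$, a *solution* is a function $u\in L^1_{\rm loc}((-\infty,b);X)$ with $u=g$ on $\mathbb R_-$ and $\mathbb D^su=f$ on $(0,b)$.

As in order one, uniqueness needs a condition linking past and future. We call $g$ *admissible* if, on some interval $(-\eta,0)$, $\partial^sG$ is the derivative of a function in $C([-\eta,0];X)$. We call a solution *matched* if, for each $T\in(0,b)$, $\partial^su^T$ is the derivative of a continuous function near $0$. These are the analogues of "$g(0-)$ exists" and "$u$ does not jump at $0$".

**Theorem 1.** *Let $U$ be an evolution family, $g$ a history, $f\in L^1_{\rm loc}([0,b);X)$ and $0<R<\infty$. Put $G_R=1_{(-R,0)}G$ and*
$$\Pi_\beta(t)=U(t,0)\Big[\int_0^RP_\beta(t,\rho)G(-\rho)\,d\rho+\int_R^\infty P_s(t,\rho)G(-\rho)\,d\rho\Big]+\int_0^tk_s(t-r)U(t,r)f(r)\,dr .$$

**(a)** *Solutions exist. They are exactly the extensions of $g$ given a.e. on $(0,b)$ by*
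$$u=\Pi_{\alpha-1}+\sum_{j=0}^mk_{\alpha+j}\,y_j,\tag{3}$$
*where the $y_j$ are trajectories for which the sum is integrable near $0$. The $y_j$ are determined by $u$.*

**(b)** *If $g$ is admissible, there is exactly one matched solution.*

**(c)** *Let $-\infty\le a<0$. A solution with $\mathbb D^su\in L^1_{\rm loc}((a,b);X)$ exists if and only if $\mathbb D^sg=h$ on $(a,0)$ for some $h\in L^1_{\rm loc}((a,0];X)$. In that case $g$ is admissible and this solution is the matched one.*

**(d)** *Let $g$ be admissible. If $s<1$, assume also that $g$ is bounded near $0$ or is as in (c). Then the matched solution is*
$$u(t)=\Pi_\alpha(t)+\sum_{j=1}^mk_{\alpha+j}(t)\,U(t,0)\,\partial^{\alpha+j-1}G_R(0-),\tag{4}$$
*and the integrals involving $G$ converge absolutely. If $G\in\mathcal L_\alpha$, then (4) also holds with $R=\infty$.*

For $s>1$, formula (4) covers histories for which (2) diverges. For example, if $A=0$, $s=3/2$ and $g(r)=r$, then (4) gives $u(t)=t$.

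From now on, except in Section 3, solutions are taken with $f=0$.

**Corollary 2.** *Let $S$ be a bounded semigroup and $1\le p\le\infty$. In (2), read $\mathfrak D^\beta g(0)$ as $\partial^\beta G(0-)$. This does not change the formula in the setting of [W].*

*(i) If $g,\mathbb D^sg\in L^p(\mathbb R_-;X)$, then (1) has exactly one solution with $\mathbb D^su\in L^1_{\rm loc}(\mathbb R;X)$, and it is given by (2). In particular, Willems's theorem holds, a.e. in $t$, for all $s$ and $p$.*

*(ii) Let $S$ be strongly continuous. Suppose that $g$, and also $\mathbb D^{s-1}g$ if $s>1$, lies in $C_b((-\infty,0];X)$. Then the mild solution (2) is the unique matched solution.*

Let $H^s_p(J)=\{u\in L^p(J;X):\mathbb D^su\in L^p(J;X)\}$. An exponentially stable semigroup is *analytic* if $S(t)X\subset D(A)$ for $t>0$ and $\sup_{t>0}t\|AS(t)\|<\infty$.

**Theorem 3.** *Let $1\le p\le\infty$.*

**(a)** *Let $S$ be bounded. Problem (1) has a solution in $H^s_p(\mathbb R)$ for every $g\in H^s_p(\mathbb R_-)$ if and only if $s<1-1/p$ or $S$ is exponentially stable.*

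**(b)** *Let $S$ be exponentially stable. An $L^p$-solution exists if and only if $g\in D(\mathfrak D^s)$ on $\mathbb R_-$ and the vector $x=(L^m\mathfrak I^{1-\alpha}g)(0)$ satisfies $S(\cdot)x\in L^p(\mathbb R_+;D(A))$.*

**(c)** *Let $S$ be exponentially stable. For $1<p<\infty$, an $L^p$-solution exists for every $g\in D(\mathfrak D^s)$ if and only if $S$ is analytic. For $p=1$ the criterion is analyticity together with $\int_0^\infty\|AS(t)x\|\,dt\le C\|x\|$ for all $x\in X$. For $p=\infty$, analyticity is sufficient.*

For $p=2$, the threshold in (a) for the heat and Schrödinger semigroups on $L^2(\mathbb R^d)$ is thus $s<1/2$. Analyticity does not imply maximal regularity [KL], so by (c) maximal regularity is not needed when $1<p<\infty$. The condition for $p=1$ is the Kalton–Portal condition for maximal $L^1$-regularity [KP].

For the last result let $0<s<1$ and $H_*=-\partial_t-\Delta$. A *very weak solution* is a measurable $u$ on $\mathbb R^d\times(-\infty,b)$ such that $u\,H_*^s\Phi$ is integrable, with integral zero, for all $\Phi\in C_c^\infty(\mathbb R^d\times(0,b))$. No other growth condition is imposed.

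**Theorem 4.** *Let $0<s<1$.*

**(a)** *If two very weak solutions agree for $t<0$ and their difference is locally bounded on $\mathbb R^d\times[0,b)$, then they coincide.*

**(b)** *The nonnegative very weak solutions are exactly the functions equal to some $g\ge0$ for $t<0$ and given for $0<t<b$ by*
$$u(t)=\int_0^\infty P_s(t,\rho)\,e^{(t+\rho)\Delta}g(-\rho)\,d\rho+k_s(t)\,e^{t\Delta}\mu ,\tag{5}$$
*where $\mu\ge0$ is a Radon measure and the right side is finite at $x=0$ for all $t\in(0,b)$. The measure $\mu$ is unique.*

The structure of (3), a Poisson integral plus boundary terms, parallels that found by Abatangelo, Jarohs and Saldaña [AJS] for higher-order fractional Laplacians. They also use a recursion between Poisson kernels like (6) below.

## 3. Proof of Theorem 1

**Cancellation.** Let $J$ be an open interval, and suppose $h^T=0$ a.e. on $J\cap(-\infty,T)$ for every $T\in J$. Then $h=0$ a.e. on $J$. Indeed, for a.e. $t$ we have $U(T,t)h(t)=0$ for all rational $T>t$ in $J$. By (U1) this holds for all $T>t$, and (U3) applies. In particular, $\mathbb D^su$ is unique when it exists.

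**Kernel identities.** The reflection formula gives, for non-integer $\beta$,
$$P_\beta(t,\rho)-P_{\beta-1}(t,\rho)=k_\beta(t)k_{1-\beta}(\rho).\tag{6}$$
For non-integer $\beta>0$, integrate the identity
$$\frac{d}{d\sigma}\Big(\frac{t-\sigma}{\sigma+\rho}\Big)^\beta=-\beta(t+\rho)\frac{(t-\sigma)^{\beta-1}}{(\sigma+\rho)^{\beta+1}}$$
over $(0,t)$. This gives
$$P_\beta(t,\rho)=-\int_0^tk_\beta(t-\sigma)k_{-\beta}(\sigma+\rho)\,d\sigma .\tag{7}$$
Since $k_{1-\alpha}*k_\alpha=1_+$, it follows that $(k_{1-\alpha}*P_\alpha(\cdot,\rho))(t)=k_{1-\alpha}(\rho)-k_{1-\alpha}(t+\rho)$. By (6), therefore,
$$(k_{1-\alpha}*P_{\alpha-1}(\cdot,\rho))(t)=-k_{1-\alpha}(t+\rho),\qquad t>0 .\tag{8}$$
Euler's integral also gives $\int_0^\infty|P_{\alpha-1}(t,\rho)|\,dt=1$.

Define
$$W=k_{1-\alpha}*G_R,\qquad Q(t)=\int_R^\infty k_{-s}(t+\rho)G(-\rho)\,d\rho\quad(t>-R).$$
The function $Q$ is smooth, and $Q=\partial^s(G-G_R)$ on $(-R,\infty)$ by Fubini's theorem. Hence
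$$\partial^sG=\partial^{m+1}W+Q\quad\text{on }(-R,0).\tag{9}$$

**Lemma 5.** *Let $V=G$ on $\mathbb R_-$, and for $t>0$ let $V(t)$ be the bracket in the definition of $\Pi_{\alpha-1}(t)$. Then $V\in L^1_{\rm loc}(\mathbb R;X)$ and*
$$\partial^sV=\partial^{m+1}(1_-W)+1_-Q\quad\text{on }(-R,\infty).$$

*Proof.* Write $V=V_1+V_2$, where $V_1$ is built from $G_R$ and $V_2$ from $G-G_R$.

Since $\int_0^\infty|P_{\alpha-1}|\,dt=1$, we have $V_1\in L^1(\mathbb R;X)$. The function $k_{1-\alpha}*V_1$ equals $W$ on $\mathbb R_-$. It vanishes on $\mathbb R_+$ by (8) and Fubini's theorem, which applies because the kernels have constant sign. Thus $\partial^sV_1=\partial^{m+1}(1_-W)$.

Similarly, (7) gives $V_2=(G-G_R)-k_s*(1_+Q)$. So $V_2$ is locally integrable and $\partial^sV_2=Q-1_+Q$ on $(-R,\infty)$. ∎

**Proof of (a).** Let $u_*$ equal $g$ on $\mathbb R_-$ and $\Pi_{\alpha-1}$ on $(0,b)$. It is locally integrable. For $0<T<b$, (U1) gives
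$$u_*^T=U(T,0)V+k_s*(1_+f^T)\quad\text{on }(-\infty,T).$$
By Lemma 5, $u_*$ is a solution. If $u$ has the form (3), then
$$(u-u_*)^T=\sum_{j=0}^m k_{\alpha+j}(\cdot)\,y_j(T)\quad\text{on }(-\infty,T).\tag{10}$$
Since $\partial^sk_{\alpha+j}=\delta^{(m-j)}$, on $(-R,T)$ we obtain
$$\partial^su^T=U(T,0)\big[\partial^{m+1}(1_-W)+1_-Q\big]+1_+f^T+\sum_{j=0}^m y_j(T)\,\delta^{(m-j)} .\tag{11}$$
So $u$ is a solution.

Conversely, let $u$ be a solution. The locally integrable function $k_{1-\alpha}*(u-u_*)^T$ vanishes on $\mathbb R_-$, and its $(m+1)$-st derivative vanishes on $(0,T)$. On $(-\infty,T)$ it therefore equals $\sum_{j=0}^mk_{j+1}(\cdot)y_j(T)$ for unique vectors $y_j(T)$. Convolution with $k_{\alpha-1}$ gives (10).

For $T'>T$, apply $U(T',T)$ to (10) and compare coefficients. This shows that each $y_j$ is a trajectory. Cancellation now turns (10) into (3).

**Proof of (b).** By (9), $g$ is admissible if and only if, for some $\eta\in(0,R)$, the restriction of $W$ to $(-\eta,0)$ has a version in $C^m([-\eta,0];X)$. Put
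$$x_j=W^{(j)}(0-)\quad(0\le j\le m),\qquad Z=1_-W^{(m)}+1_+x_m .$$
Then $Z$ extends continuously across $0$. The jump formula gives
$$\partial^{m+1}(1_-W)=Z'-\sum_{j=0}^mx_j\delta^{(m-j)}\quad\text{on }(-\eta,\infty).$$
Hence on $(-\eta,T)$ equation (11) reads
$$\partial^su^T=U(T,0)[Z'+1_-Q]+1_+f^T+\sum_{j=0}^m\big(y_j(T)-U(T,0)x_j\big)\delta^{(m-j)} .\tag{12}$$
The terms before the sum are derivatives of continuous functions. A nonzero distribution supported at $0$ is never such a derivative. So $u$ is matched if and only if
$$y_j=U(\cdot,0)x_j,\qquad 0\le j\le m.\tag{13}$$
These trajectories are bounded near $0$, so they are allowed in (3).

**Proof of (c).** If such a solution exists, restriction to $(a,0)$ gives $h$. The solution is matched because $\partial^su^T$ is integrable near $0$.

Conversely, let $\mathbb D^sg=h$. For $T\in[0,b)$, apply $U(T,T')$ to the equation for $g^{T'}$, with $T'\in(a,0)$ arbitrary. This gives $\partial^sg^T=h^T$ on $(a,0)$. Taking $T=0$ and using (9), we see that $W^{(m)}$ is the primitive of an integrable function on some $[-\eta,0]$, and that $Z'+1_-Q=1_-h^0$. Thus $g$ is admissible.

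For the matched solution, (12) now gives $\partial^su^T=(1_-h+1_+f)^T$ on $(-\eta,T)$ for $T>0$. The same identity holds on $(a,0)$. Hence $\mathbb D^su=1_-h+1_+f$ on $(a,b)$.

**Proof of (d).** We claim that
$$x_0=\int_0^Rk_{1-\alpha}(\rho)G(-\rho)\,d\rho,\quad\text{with absolute convergence.}\tag{14}$$
If $G$ is bounded near $0$, the integral defining $W$ converges absolutely and is continuous near $0$, so (14) holds.

In the other cases, $W$ is the primitive of an integrable function $W'$ on $[-\eta,0]$. Define $G_1=0$ outside $(-\eta,0)$ and
$$G_1(r)=k_\alpha(r+\eta)W(-\eta)+\int_{-\eta}^rk_\alpha(r-\sigma)W'(\sigma)\,d\sigma,\qquad-\eta<r<0 .$$
Since $k_{1-\alpha}*k_\alpha=1_+$, the integral $(k_{1-\alpha}*G_1)(t)$ converges absolutely for $-\eta<t\le0$. It equals $W(t)$ for $t<0$ and $x_0$ for $t=0$.

Let $G_2=G_R-G_1$. On $\mathbb R_-$ we have $k_{1-\alpha}*G_2=1_{(-R,-\eta)}W$, and so $G_2=k_{\alpha-1}*(1_{(-R,-\eta)}W)$. Thus $G_2$ is bounded near $0$. As in the first case, $k_{1-\alpha}*G_2$ converges absolutely and is continuous at $0$, where it must vanish. This proves (14).

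Insert (13) into (3). By (6) and (14), the term $j=0$ changes $\Pi_{\alpha-1}$ into $\Pi_\alpha$. For $j\ge1$ we have $x_j=\partial^{\alpha+j-1}G_R(0-)$. This is (4).

If $G\in\mathcal L_\alpha$, then for $1\le j\le m$,
$$\partial^{\alpha+j-1}G(0-)=x_j+\int_R^\infty k_{1-\alpha-j}(\rho)G(-\rho)\,d\rho .$$
Also $P_s=P_\alpha+\sum_{j=1}^mk_{\alpha+j}(t)k_{1-\alpha-j}(\rho)$ by (6). Substituting both identities gives (4) with $R=\infty$. ∎

## 4. Identification of the operator

**Proposition 6.** *(i) Let $S$ be exponentially stable, $J=\mathbb R$ or $\mathbb R_-$, $1\le p\le\infty$ and $u,f\in L^p(J;X)$. Then $\mathbb D^su=f$ if and only if $u=\mathfrak I^sf$.*

*(ii) In the same setting, $z\mapsto u=\mathfrak I^sLz$ is a bijection from $E_p(J)$ onto $D(\mathfrak D^s)$. Its inverse is $u\mapsto L^m\mathfrak I^{1-\alpha}u$, and $\mathfrak D^su=Lz=\mathbb D^su$.*

*(iii) Let $U$ be a bounded evolution family on $\mathbb R$, strongly continuous on $\{r\le t\}$ with $U(t,t)=I$. Let $p<\infty$, and let $-\mathcal B$ generate the evolution semigroup $\mathcal T(\sigma)u(t)=U(t,t-\sigma)u(t-\sigma)$ on $L^p(\mathbb R;X)$ (see [CL]). For $u,f\in L^p(\mathbb R;X)$, we have $\mathbb D^su=f$ if and only if $u\in D(\mathcal B^s)$ and $\mathcal B^su=f$.*

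*Proof.* (i) Fix $T\in J$. For small $\varepsilon>0$, both $u^T$ and $f^T$ lie in $Y=L^1((-\infty,T),e^{-\varepsilon r}dr;X)$. Convolution with $k_\beta$, $\beta>0$, is bounded on $Y$. Convolution with $k_{1-\alpha}$ is injective, as one sees by convolving with $k_\alpha$ and differentiating. Fubini's theorem gives $\partial^sv=\partial^{m+1}(k_{1-\alpha}*v)$ on $Y$. As $Y$ contains no nonzero polynomial,
$$\partial^su^T=f^T\iff k_{1-\alpha}*u^T=k_{m+1}*f^T\iff u^T=k_s*f^T .$$
Since $k_s*f^T=(\mathfrak I^sf)^T$, cancellation finishes the proof.

(ii) The variation of constants formula says that $\mathfrak I^1Lz=z$ on $E_p(J)$. The operators $\mathfrak I^\beta$ form a semigroup. They commute with $\partial_t$ and $A$, so they preserve $E_p(J)$ and commute with $L$.

If $u=\mathfrak I^sLz$, then $\mathfrak I^{1-\alpha}u=\mathfrak I^mz\in D(L^{m+1})$ and $L^m\mathfrak I^mz=z$. Conversely, let $u\in D(\mathfrak D^s)$ and $z=L^m\mathfrak I^{1-\alpha}u$. Then $\mathfrak I^{m+1}Lz=\mathfrak I^{1-\alpha}u$. By (i), $\mathfrak I^{1-\alpha}$ is injective, so $u=\mathfrak I^sLz$. The identity $\mathbb D^su=Lz$ follows from (i).

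(iii) For $\psi\in L^1(\mathbb R_+)$ let $\mathcal T[\psi]=\int\psi(\sigma)\mathcal T(\sigma)\,d\sigma$. Then $(\mathcal T[\psi]u)^T=\psi*u^T$ on $(-\infty,T)$. For $\psi\in C_c^\infty(\mathbb R_+)$ we have $\mathcal B^j\mathcal T[\psi]=\mathcal T[\psi^{(j)}]$. Balakrishnan's formula [MS],
$$\mathcal B^\alpha v=\int_0^\infty k_{-\alpha}(\sigma)(\mathcal T(\sigma)v-v)\,d\sigma,\qquad v\in D(\mathcal B),$$
then gives $\mathcal B^s\mathcal T[\psi]=\mathcal T[\partial^s\psi]$.

The operator $\mathcal B^s$ is closed and commutes with $\mathcal T[\psi]$. Using an approximate identity, we see that $\mathcal B^su=f$ if and only if $\mathcal T[\partial^s\psi]u=\mathcal T[\psi]f$ for all such $\psi$. By cancellation, this means that $\langle\partial^su^T-f^T,\psi(t-\cdot)\rangle=0$ for all $\psi$ and all $t<T$. These test functions exhaust $C_c^\infty(-\infty,T)$. ∎

**Proof of Corollary 2.** In both parts $G\in\mathcal L_\alpha$, because $S$ is bounded. If $\mathbb D^\beta g=h$ is continuous on $(-\infty,0]$, then $\partial^\beta G(r)=S(-r)h(r)$ for $r<0$. Hence $S(t)\partial^\beta G(r)\to S(t)h(0)$ as $r\uparrow0$. With Proposition 6(ii), this shows that the two readings of (2) agree.

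Part (i) now follows from Theorem 1(c),(d) and Proposition 6(ii).

In (ii), $g$ is admissible. For $s<1$ this holds because $W$ is continuous. For $s>1$ it holds because $\partial^sG$ is the derivative of $S(-r)\mathbb D^{s-1}g(r)$, which is continuous up to $0$. Apply Theorem 1(b),(d). ∎

## 5. Proof of Theorem 3

Let $M=\sup_t\|S(t)\|$.

**(a)** Let $g\in H_p^s(\mathbb R_-)$ and $h=\mathbb D^sg$. By Theorem 1(c), the only candidate is the matched solution $u$, and $\mathbb D^su=1_-h\in L^p$. It remains to decide whether $u\in L^p$.

If $S$ is exponentially stable, Proposition 6(i) gives $u=\mathfrak I^s(1_-h)\in L^p$. If $s<1-1/p$, substitute $\rho=t\tau$ in (2). Minkowski's inequality gives
$$\|u\|_{L^p(\mathbb R_+;X)}\le M\frac{\sin\pi s}{\pi}\int_0^\infty\frac{\tau^{-s-1/p}}{1+\tau}\,d\tau\,\|g\|_p=\frac{M\sin\pi s}{\sin\pi(s+1/p)}\|g\|_p .$$

Conversely, suppose $s\ge1-1/p$ and the problem is always solvable. We use an argument of Datko–Pazy type. Fix a nonzero $\phi\in C_c^\infty(-2,-1)$ with $\phi\ge0$. For $x\in X$ let $g(r)=\phi(r)S(r+2)x$. Then $\mathbb D^sg=(\partial^s\phi)S(\cdot+2)x$ is bounded and vanishes for $r\le-2$, so $g\in H^s_p(\mathbb R_-)$. Formula (4) with $R=1$ gives
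$$u(t)=\Big(\int_1^2P_s(t,\rho)\phi(-\rho)\,d\rho\Big)S(t+2)x .$$
The scalar factor has modulus at least $ct^{s-1}$ for $t\ge1$. By the closed graph theorem, $\|t^{s-1}S(t+2)x\|_{L^p(1,\infty;X)}\le C\|x\|$. Since $\|S(T+2)x\|\le M\|S(t+2)x\|$ for $t\le T$, we get
$$\|S(T+2)\|\,\|t^{s-1}\|_{L^p(1,T)}\le MC .$$
The second factor tends to infinity with $T$; for $p=\infty$ recall that $s\neq1$. Thus $\|S(T)\|\to0$, and $S$ is exponentially stable.

**(b)** The restriction of an $L^p$-solution to $\mathbb R_-$ lies in $D(\mathfrak D^s)$. By Proposition 6(ii), write $g=\mathfrak I^sLz$ with $z\in E_p(\mathbb R_-)$, so that $x=z(0)$. By the same result, $L^p$-solutions correspond to extensions $\zeta\in E_p(\mathbb R)$ of $z$ with $L\zeta=0$ on $\mathbb R_+$.

Variation of constants forces $\zeta(t)=S(t)x$ for $t>0$, which proves necessity. Conversely, if $S(\cdot)x\in L^p(\mathbb R_+;D(A))$, then
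$$S(t)x=x-A\int_0^tS(r)x\,dr=x-\int_0^tAS(r)x\,dr .$$
So this extension belongs to $E_p(\mathbb R)$ and satisfies $L\zeta=0$ on $\mathbb R_+$.

**(c)** By (b), solvability for all data means that
$$S(\cdot)z(0)\in L^p(\mathbb R_+;D(A))\quad\text{for all }z\in E_p(\mathbb R_-).\tag{15}$$

*Sufficiency* is the classical trace estimate. If $S$ is analytic, write $z(0)=z(-t)+\int_{-t}^0z'$ to get
$$\|AS(t)z(0)\|\le M\|Az(-t)\|+\frac Ct\int_{-t}^0\|z'(r)\|\,dr .$$
Hardy's inequality gives (15) for $1<p\le\infty$. For $p=1$ the stated condition gives (15) directly.

*Necessity.* Assume (15) with $p<\infty$. Since $A$ is invertible, the closed graph theorem gives $\|AS(\cdot)z(0)\|_p\le C(\|z'\|_p+\|Az\|_p)$. Taking $z(r)=e^{r/\tau}x$ with $x\in D(A)$ yields
$$\|AS(\cdot)x\|_p\le C\tau^{1/p}\big(\|Ax\|+\|x\|/\tau\big),\qquad\tau>0 .\tag{16}$$
We also have $t^{1/p}\|AS(t)x\|\le M\|AS(\cdot)x\|_p$. Choose $\tau=\varepsilon t$, where $MC\varepsilon^{1/p}=1/4$. Then
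$$\|AS(t)x\|\le\tfrac14\|Ax\|+\frac{\|x\|}{4\varepsilon t}.$$
Replacing $x$ by $S(t)x$ gives
$$2t\|AS(2t)x\|\le\tfrac12\,t\|AS(t)x\|+\frac{M}{2\varepsilon}\|x\| .$$
The quantity $\sup_{t>0}t\|AS(t)x\|$ is finite by exponential stability, so it is at most $M\|x\|/\varepsilon$. Since $A$ is closed, this bound extends to $x\in\overline{D(A)}$. Since $S(t/2)X\subset\overline{D(A)}$, it extends to all of $X$ with a larger constant. Thus $S$ is analytic.

For $p=1$, let $\tau\to0$ in (16) to get $\|AS(\cdot)x\|_1\le C\|x\|$ on $D(A)$. For general $x$, apply this to $S(\eta)x$ and let $\eta\to0$. ∎

## 6. Proof of Theorem 4

Let $K_t$ be the heat kernel. The operator $H_*^s$ is given by
$$H_*^s\Phi(r)=\int_r^\infty k_{1-s}(t-r)\,e^{(t-r)\Delta}H_*\Phi(t)\,dt .\tag{17}$$
For $r$ to the left of the time support of $\Phi$, integration by parts gives
$$H_*^s\Phi(r)=\int k_{-s}(t-r)\,e^{(t-r)\Delta}\Phi(t)\,dt .\tag{18}$$
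Fix $\tau\in(0,b)$ and let $w_r=K_{\tau-r}$ for $r<\tau$. Note that $e^{(t-r)\Delta}w_t=w_r$.

Let $\Phi$ be a Schwartz function with compact time support in $(0,T)$, where $T<\tau$, and suppose $|\Phi|+|H_*\Phi|\le\varepsilon w$. Using (17) for $r\ge-1$ and (18) for $r<-1$, we get
$$|H_*^s\Phi(r)|\le C_\tau\,\varepsilon\,(1+|r|)^{-1-s}\,w_r\,1_{\{r<T\}} .\tag{19}$$

**Step 1: the equation forces Gaussian integrability.** Let $u$ be a very weak solution, with past $g$. Take a nonzero test function $\Phi\ge0$ that is even in $x$ and supported in $B_1\times(\tau,b)$. For $(x,t)\in\operatorname{supp}\Phi$, $z\in\mathbb R^d$ and $r<T<\tau$,
$$\tfrac12\big[K_{t-r}(z-x)+K_{t-r}(z+x)\big]\ge e^{-1/(4(\tau-T))}K_{t-r}(z)\ge c\,w_r(z).$$
By (18), $|H_*^s\Phi(r)|\ge c(1+|r|)^{-1-s}w_r$ for $r<T$. Hence
$$\int_{-\infty}^T\|w_ru(r)\|_{L^1(\mathbb R^d)}(1+|r|)^{-1-s}\,dr<\infty\qquad(T<\tau).\tag{20}$$

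**Step 2: reduction to Theorem 1.** Fix $x\in\mathbb R^d$, $0<T<\tau$ and $\varphi\in C_c^\infty(0,T)$. Let $\Phi(z,r)=\varphi(r)K_{T-r}(x-z)$. By (17), $H_*^s\Phi=\partial_*^s\varphi(r)K_{T-r}(x-z)$.

Let $\chi_N(z)=\chi(z/N)$, where $\chi\in C_c^\infty(\mathbb R^d)$ equals $1$ near $0$. Since $T<\tau$, the function $\Phi$ and its derivatives are $o(w)$ as $|z|\to\infty$, uniformly in $r$. So (19) applies to $(1-\chi_N)\Phi$ with constants $\varepsilon_N\to0$. Testing with $\chi_N\Phi$ and using (20), we obtain
$$\int_{-\infty}^T\partial_*^s\varphi(r)\,\big(e^{(T-r)\Delta}u(r)\big)(x)\,dr=0 .\tag{21}$$

On $X=L^1(\mathbb R^d)$ define
$$U(t,r)h=w_t\,e^{(t-r)\Delta}(h/w_r),\qquad r<t<\tau .$$
Its kernel is a Brownian bridge density. For a starting point $z$, it is Gaussian with mean $z(\tau-t)/(\tau-r)$ and variance $2(t-r)(\tau-t)/(\tau-r)$ in each coordinate. So $U$ consists of positive contractions and satisfies (U1) and (U2). It satisfies (U3) because $U(t,r)h\to h$ in distributions as $t\downarrow r$.

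By (20) and (21), $\mathbb D^s(wu)=0$ on $(0,\tau)$. Theorem 1(a) with $R=1$ gives, for a.e. $t\in(0,\tau)$,
$$u(t)=\int_0^1P_{s-1}(t,\rho)e^{(t+\rho)\Delta}g(-\rho)\,d\rho+\int_1^\infty P_s(t,\rho)e^{(t+\rho)\Delta}g(-\rho)\,d\rho+k_s(t)y(t).\tag{22}$$
Here $w_ty(t)\in L^1$ and $y(T)=e^{(T-t)\Delta}y(t)$ for $0<t<T<\tau$. In particular, $y$ is a smooth solution of the heat equation.

**Step 3: proof of (a).** Let $u$ be the difference of the two solutions. Then $g=0$ and $y=\Gamma(s)t^{1-s}u$. So $y(t)\to0$ locally uniformly as $t\downarrow0$. By (20), $wy\in L^1(\mathbb R^d\times(0,T))$ for $T<\tau$. With $\Psi_N(z,r)=\chi_N(z)K_{T-r}(x-z)$, integration by parts gives
$$\int y(T/2)\,\Psi_N(T/2)\,dz=-\int_0^{T/2}\!\!\int y\,H_*\Psi_N\,dz\,dr .$$
On this strip $|H_*\Psi_N|\le\varepsilon_Nw$ with $\varepsilon_N\to0$, so the right side tends to $0$. The left side tends to $y(x,T)$. Since $x$, $T$ and $\tau$ were arbitrary, $u=0$.

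**Step 4: necessity in (b).** Let $u\ge0$ and fix $T\in(0,\tau)$. Put $q(\rho)=k_{1-s}(\rho)e^{(T+\rho)\Delta}g(-\rho)\ge0$. Apply $e^{(T-t)\Delta}$ to (22) and divide by $k_s(t)$. For a.e. $t\in(0,T)$ this gives, in $L^1(w_T\,dx)$,
$$\int_0^1\frac{\rho}{t+\rho}\,q(\rho)\,d\rho\le y(T)+\int_1^\infty\frac t{t+\rho}\,q(\rho)\,d\rho .$$
As $t\downarrow0$, the last integral tends to zero by (20). By monotone convergence, $\int_0^1q\,d\rho$ converges in $L^1(w_T\,dx)$ and
$$y_+(T):=y(T)-\int_0^1k_{1-s}(\rho)e^{(T+\rho)\Delta}g(-\rho)\,d\rho\ \ge0 .$$
Again $y_+(T)=e^{(T-t)\Delta}y_+(t)$. By (6), equation (22) becomes (5) with $y_+(t)$ in place of $e^{t\Delta}\mu$. This identity shows that $y_+$ does not depend on $\tau$.

Widder's theorem ([Wi]; see [A] for $\mathbb R^d$) states that a nonnegative solution of the heat equation on $\mathbb R^d\times(0,b)$ equals $e^{t\Delta}\mu$ for a unique Radon measure $\mu\ge0$. This gives (5) and the uniqueness of $\mu$.

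It remains to check finiteness at $(0,\tau)$. The second term of (5) is finite there because $y_+$ is smooth. Since $P_s(\tau,\rho)\le(\tau/t)^sP_s(t,\rho)$ for $t<\tau$, the first term is at most $(\tau/t)^s\|w_tu(t)\|_1<\infty$ for a.e. such $t$.

**Step 5: sufficiency in (b).** Let $u$ be given by (5), with $u(0,\tau)<\infty$ for all $\tau\in(0,b)$. Since $t^{1-s}P_s(t,\rho)$ increases in $t$,
$$\|w_tu(t)\|_1\le(t/\tau)^{s-1}u(0,\tau),\qquad0<t<\tau .$$
Together with $P_s(\tau,\rho)\ge c(1+\rho)^{-1-s}$, this gives (20). By (19), $uH_*^s\Phi$ is integrable for every test function $\Phi$.

Let $\phi(t)=e^{t\Delta}\Phi(t)$, so that $\phi(x,\cdot)\in C_c^\infty(0,b)$ for each $x$. By (17), for $t,\rho>0$,
$$e^{t\Delta}H_*^s\Phi(t)=\partial_*^s\phi(t),\qquad H_*^s\Phi(-\rho)=e^{\rho\Delta}\partial_*^s\phi(-\rho).$$
For $\tau$ beyond the time support of $\Phi$, the argument for (19) gives $|\partial_*^s\phi(r)|\le C(1+|r|)^{-1-s}w_0$. Fubini's theorem therefore yields
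$$\begin{aligned}\iint uH_*^s\Phi={}&\int_0^\infty\!\!\int\big(e^{\rho\Delta}g(-\rho)\big)(x)\Big[\partial_*^s\phi(x,-\rho)+\int_0^\infty P_s(t,\rho)\,\partial_*^s\phi(x,t)\,dt\Big]dx\,d\rho\\&+\int\Big[\int_0^\infty k_s(t)\,\partial_*^s\phi(x,t)\,dt\Big]d\mu(x).\end{aligned}$$
The first bracket vanishes because, by (7), $\partial^s(1_+P_s(\cdot,\rho))=-k_{-s}(\cdot+\rho)$ on $\mathbb R_+$. The second equals $\phi(x,0)=0$. So $u$ is a very weak solution. ∎
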